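# One maximum principle for the pinching estimates of three-dimensional Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xu and Zhang proved that every complete three-dimensional Ricci flow, with no curvature bound assumed, preserves a family of curvature conditions that includes $\operatorname{Rc}\ge0$. By a separate argument they proved a local Hamilton–Ivey estimate. We deduce both theorems from one application of the maximum principle. The pinching parameter is treated as a variable alongside space and time, and the first-order condition in this variable reduces the curvature algebra to completing a square.

## 1. The theorems and their known proofs

Let $g(t)$, $t\in[0,T]$, be a smooth solution of $\partial_tg=-2\operatorname{Rc}$ on a connected three-manifold $M$. Let $\lambda\ge\mu\ge\nu$ be the eigenvalues of the curvature operator $\mathscr M=Rg-2\operatorname{Rc}$. Thus $R=\lambda+\mu+\nu$, and the least Ricci eigenvalue is $(\mu+\nu)/2$. Write $\square=\partial_t-\Delta$.

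The following are the two main results of Chen, Xu and Zhang [3, Theorems 1.1 and 1.3].

**Theorem A.** *Suppose that every $g(t)$ is complete, and let $a,b,c\ge0$. If*
$$aR+b(\mu+\nu)+c\nu\ge0$$
*on $M$ at $t=0$, then the same holds for all $t\in[0,T]$.*

**Theorem B.** *Let $A,r_0,K>0$. Suppose that, for every $t\in[0,T]$, the ball $B_t(x_0,2Ar_0)$ has compact closure and $\operatorname{Rc}\le2r_0^{-2}$ on $B_t(x_0,r_0)$. Suppose that $\nu\ge-K$ on $B_0(x_0,2Ar_0)$ at $t=0$. Then, at each time $t$ and each point of $B_t(x_0,Ar_0)$ where $\nu<0$,*
$$\frac{R}{-\nu}-\ln(-\nu)+3+\ln\frac K{1+Kt}\ \ge\ -\frac{1+Kt}{K}\max\Big\{\frac{40}{Ar_0^2},\frac{40}{(Ar_0)^2}\Big\}.$$

We have stated Theorem B in the slightly stronger form proved here. In [3], the two constants $40$ are $8640/e^2$ and $31104/e^3$, both above $1000$. The right side there has $T$ in place of $t$, and $A\ge\frac{C}{3r_0^2}(\frac1K+T)$ is also assumed.

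**Earlier work.** On closed manifolds, these preservation results and the pinching estimate are due to Hamilton [5, 6, 7] and Ivey [10]. Without a curvature bound, B.-L. Chen [2] proved a local lower bound for $R$ using Perelman's distance estimate [12]. He then bounded $R+k\nu$ by induction on the integer $k$, shrinking the ball at each step. This shows that nonnegative sectional curvature is preserved.

The simplest proofs of Theorems A and B in full generality that I know of are those in [3].

- For Theorem A, they start from Chen's scalar curvature estimate and run a continuity argument in the coefficients. Each step uses the previous inequality on all of $M\times[0,T]$, a perturbation estimate for the reaction terms, and a localized maximum principle.
- For Theorem B, they again start from Chen's estimate. They apply a further maximum principle to a cutoff of the logarithmic expression, whose evolution has gradient terms that must be absorbed.

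Among later work, Cho and Li [4] combine a local estimate for $\square f\ge\delta f^2$ with a continuity argument over families of cones, for ancient solutions. Huang and Peng [9] observe that $R+\nu$ satisfies such an inequality directly. The local maximum principles of Lee and Tam [11] preserve many curvature conditions, but assume curvature decay such as $|\mathrm{Rm}|\le\alpha/t$. A Hamilton–Ivey estimate for the least Ricci eigenvalue is due to Z.-H. Zhang; see Hochard [8, Proposition 3.5] for a local form.

## 2. What is new

Fix $\theta\in[0,\frac12]$ and put
$$F=\theta\mu+(1-\theta)\nu,\qquad\text{so that}\qquad \nu\le F\le R/3. \tag{1}$$
Both theorems follow by elementary algebra from one estimate.

**Theorem 1.** *Let $K,\kappa\ge0$ and $0<r\le\rho$. Suppose that, for every $t\in[0,T]$, the ball $B_t(x_0,2\rho)$ has compact closure and $\operatorname{Rc}\le2r^{-2}$ on $B_t(x_0,r)$. Suppose that at $t=0$*
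$$R+kF\ge-3Ke^k\quad\text{on }B_0(x_0,2\rho),\quad\text{for all }k\in[0,\kappa].$$
*Then for all $t\in[0,T]$ and $k\in[0,\kappa]$,*
$$R+kF\ge-3e^k\Big(\frac K{1+2Kt}+\frac{40}{r\rho}\Big)\quad\text{on }B_t(x_0,\rho).$$

The new contribution is this estimate and its proof. To localize a lower bound for $G=R+kF$, one wants $\square G\ge\delta G^2$ where $G<0$. For a fixed large $k$, the reaction terms do not give this: at $(\lambda,\mu,\nu)=(2,-1,-1)$ we have $G=-k$, and the reaction term is $3-k$. The induction in [2] and the continuity argument in [3] serve to exclude such points.

We instead compare $G$ with a barrier proportional to $-e^k$, for all $k$ at once. At a first contact with $k>0$, differentiating in $k$ gives $F\le G$. This alone yields $\square G\ge\frac23G^2$.

The proof therefore needs no induction or continuity argument, and it never differentiates a quotient or logarithm of curvatures. It also needs no prior scalar curvature estimate, since that is the case $k=0$. Apart from the variation formulas for length, the only result we quote is Hamilton's evolution equation [6]. In orthonormal frames evolving by $\partial_te_i=\operatorname{Rc}(e_i)$, it reads
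$$\square\mathscr M=\mathscr M^2+\mathscr M^\#, \tag{2}$$
where the right side is $\operatorname{diag}(\lambda^2+\mu\nu,\ \mu^2+\lambda\nu,\ \nu^2+\lambda\mu)$ when $\mathscr M=\operatorname{diag}(\lambda,\mu,\nu)$.

Several ingredients are borrowed. The linear expressions $R+kF$ come from [2, 3]. Building a pinching set from a family of translated cones is familiar from Böhm and Wilking [1]. Barriers that blow up at the boundary go back to Keller and Osserman, and support functions to Calabi. Inequality (4) below is Perelman's [12, Lemma 8.3(a)], and we include its proof.

## 3. Two computations

We say that $\square u\ge C$ at a point *in the support sense* if there is a $C^2$ function $\tilde u\ge u$ on a space-time neighbourhood, with $\tilde u=u$ and $\square\tilde u\ge C$ at that point. Strict inequalities are defined in the same way.

### The curvature

**Lemma 2.** *Fix $k\ge0$ and let $G=R+kF$. At any point where $k=0$ or $F\le G<0$, we have $\square G\ge\frac23G^2$ in the support sense.*

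*Proof.* At the given point, choose orthonormal eigenvectors $e_2,e_3$ for $\mu,\nu$. Extend them in space by radial parallel transport, and then in time by $\partial_te_i=\operatorname{Rc}(e_i)$. They remain orthonormal, and $\nabla e_i=0$ and $\Delta e_i=0$ at the point. Since $0\le\theta\le\frac12$, the smooth function
$$\tilde F=\theta\big(\mathscr M(e_2,e_2)+\mathscr M(e_3,e_3)\big)+(1-2\theta)\mathscr M(e_3,e_3)$$
satisfies $\tilde F\ge\theta(\mu+\nu)+(1-2\theta)\nu=F$, with equality at the point.

We now compute at that point. Put $\sigma=\mu+\nu$. The trace of (2) gives
$$\square R=\lambda R+\mu^2+\mu\nu+\nu^2\ge\lambda R+\tfrac34\sigma^2.$$
If $k>0$, then $R=G-kF>G\ge F\ge\nu$. Hence $\lambda+\mu>0$, so $\lambda>0$. In this case (2), convexity of the square, and $\theta\le\frac12$ give
$$\square\tilde F=\theta\mu^2+(1-\theta)\nu^2+\lambda\big(\theta\nu+(1-\theta)\mu\big)\ge F^2+\lambda F.$$
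For both $k=0$ and $k>0$, substituting $\lambda=G-kF-\sigma$ now yields
$$
\begin{aligned}
\square(R+k\tilde F)&\ge\lambda G+\tfrac34\sigma^2+kF^2\\
&=\tfrac23G^2+\tfrac13\big(G-\tfrac32\sigma\big)^2+kF(F-G).
\end{aligned}\tag{3}
$$
The last term is nonnegative by hypothesis. ∎

### The barrier

Assume the hypotheses of Theorem 1. Put
$$d(x,t)=d_{g(t)}(x_0,x),\qquad \Omega=\{d<2\rho\}\subset M\times[0,T].$$
For each $t_0$, a ball $B_{t_0}(x_0,2\rho+\delta)$ with $\delta>0$ small still has compact closure, and $g(t)\to g(t_0)$ uniformly on it as $t\to t_0$. Comparing lengths of curves from $x_0$ shows that $\{d\le2\rho\}$ is compact, that $d$ is continuous on it, and that $\Omega$ is relatively open.

For $y<1$, let $\eta(y)=(1-y_+^3)^{-2}$, where $y_+=\max\{y,0\}$. This function is $C^2$, equals $1$ for $y\le0$, and tends to $\infty$ as $y\to1$. For $0\le y<1$,
$$\eta'=6y^2(1-y^3)\eta^2,\qquad \eta''=(12y+42y^4)\eta^2.$$
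Hence $0\le\eta'\le6\eta^2$ and $\eta''\le54\eta^2$. On $\Omega$, define
$$\psi=p+q,\qquad p=\frac K{1+2Kt},\qquad q=\frac{40}{r\rho}\,\eta\Big(\frac d\rho-1\Big).$$

**Lemma 3.** *At every point of $\Omega$, we have $\square\psi>-2\psi^2$ in the support sense.*

*Proof.* We have $\square p=-2p^2$. Where $d<\rho$, the function $q$ is a positive constant, and the claim follows.

Suppose then that $L=d(x_1,t_1)\ge\rho\ge r$. Let $\gamma:[0,L]\to M$ be a unit-speed minimizing $g(t_1)$-geodesic from $x_0$ to $x_1$, and put $f(s)=\min\{s/r,1\}$. For small $v\in T_{x_1}M$, let $V$ be the parallel field along $\gamma$ with $V(L)=v$. Define $\tilde d(\exp_{x_1}v,t)$ to be the $g(t)$-length of the curve
$$s\mapsto\exp_{\gamma(s)}\big(f(s)V(s)\big),$$
where parallel transport and $\exp$ refer to $g(t_1)$. Then $\tilde d$ is smooth near $(x_1,t_1)$ and $\tilde d\ge d$, with equality at that point. There the variation formulas for length give
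$$|\nabla\tilde d|=1,\qquad \partial_t\tilde d=-\int_0^L\operatorname{Rc}(\gamma',\gamma')\,ds,\qquad \Delta\tilde d=\int_0^L\big(2f'^2-f^2\operatorname{Rc}(\gamma',\gamma')\big)\,ds.$$
Consequently
$$\square\tilde d=-\int_0^r\Big(\frac2{r^2}+\Big(1-\frac{s^2}{r^2}\Big)\operatorname{Rc}(\gamma',\gamma')\Big)ds\ge-\frac{10}{3r}. \tag{4}$$

Define $\tilde q$ by replacing $d$ with $\tilde d$ in $q$. Then $\tilde q\ge q$, because $\eta'\ge0$. At $(x_1,t_1)$ we have $\tilde q=q$ and
$$\square\tilde q\ge-\frac{40}{r\rho}\Big(\frac{20}{r\rho}+\frac{54}{\rho^2}\Big)\eta^2\ge-\frac{74}{40}q^2>-2q^2.$$
Thus $\square(p+\tilde q)>-2p^2-2q^2\ge-2\psi^2$. ∎

## 4. Proof of Theorem 1

Since $q=40/(r\rho)$ where $d\le\rho$, it suffices to show that
$$H(x,t,k)=R+kF+3e^k\psi$$
is positive on $\Omega\times[0,\kappa]$.

The function $H$ is continuous and is positive at $t=0$. It tends to $+\infty$ uniformly as $d\to2\rho$, because curvature is bounded on the compact set $\{d\le2\rho\}$. So $\{H\le0\}$ is compact. Suppose it is nonempty, and choose a point $(x_1,t_1,k)$ in it with $t_1$ least. Then $t_1>0$, we have $H\ge0$ whenever $t\le t_1$, and $H(x_1,t_1,k)=0$. At this point,
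$$G:=R+kF=-3e^k\psi<0.$$

If $k>0$, then $H\ge0$ for smaller values of the parameter, so
$$0\ge\partial_kH=F+3e^k\psi=F-G.$$
This includes the endpoint $k=\kappa$. Thus Lemma 2 applies at $(x_1,t_1)$, whether or not $k=0$.

Keep $k$ fixed. Lemmas 2 and 3 give a $C^2$ function $\tilde H\ge H(\cdot,\cdot,k)$ near $(x_1,t_1)$ that vanishes at that point and satisfies there
$$\square\tilde H>\tfrac23G^2-6e^k\psi^2=6(e^{2k}-e^k)\psi^2\ge0.$$
But $\tilde H\ge0$ for $t\le t_1$, so $\partial_t\tilde H\le0$ and $\Delta\tilde H\ge0$ at $(x_1,t_1)$. This is a contradiction. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** We may assume that $a,b,c$ are not all zero. Put $m=2b+c$ and $\theta=b/m$, taking $\theta=0$ if $m=0$. The condition to be preserved is then $aR+mF\ge0$. By (1), it implies $R\ge0$ at $t=0$.

If $a>0$, let $\kappa=m/a$. If $a=0$, let $\kappa>0$ be arbitrary. At $t=0$, the inequality $R+kF\ge0$ holds for $k=0$ and $k=\kappa$, and hence for all $k\in[0,\kappa]$.

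Fix any $x_0\in M$. By completeness, all balls have compact closure and $\{d\le1\}$ is compact. We can therefore choose $r\in(0,1]$ with $\operatorname{Rc}\le2r^{-2}$ on $B_t(x_0,r)$ for all $t$. Apply Theorem 1 with $K=0$ and let $\rho\to\infty$. This gives
$$R+\kappa F\ge0\quad\text{on }M\times[0,T].$$
If $a>0$, this is the assertion. If $a=0$, divide by $\kappa$ and let $\kappa\to\infty$ to obtain $F\ge0$. ∎

**Proof of Theorem B.** We prove the statement with $\nu$ replaced by any $F$ as in (1). Theorem B is the case $\theta=0$, and $\theta=\frac12$ gives the corresponding estimate for the least Ricci eigenvalue.

Put $\rho=Ar_0$ and $r=\min\{r_0,\rho\}$. Then $\operatorname{Rc}\le2r^{-2}$ on $B_t(x_0,r)$. On the initial ball, $F\ge-K$ and (1) give
$$R+kF\ge-(3+k)K\ge-3Ke^k\qquad\text{for all }k\ge0.$$
So Theorem 1 applies for every $\kappa$. At a point of $B_t(x_0,\rho)$ where $F<0$, put
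$$X=-F,\qquad z=\frac RX\ge-3,\qquad P=\frac K{1+2Kt}+\frac{40}{r\rho}.$$
Theorem 1 says that $(k-z)X\le3e^kP$ for all $k\ge0$.

- If $z\ge-1$, take $k=z+1$. Then $X\le3e^{z+1}P\le e^{z+3}P$.
- If $-3\le z<-1$, take $k=0$. Then $X\le\frac{3}{|z|}P=\big(1+\frac{z+3}{|z|}\big)P\le e^{z+3}P$.

In both cases,
$$z-\ln X+3+\ln P\ge0. \tag{5}$$
Finally, $\ln(1+s)\le s$ gives
$$\ln P\le\ln\frac K{1+Kt}+\frac{1+Kt}K\cdot\frac{40}{r\rho}.$$
Since $1/(r\rho)=\max\{1/(Ar_0^2),\,1/(Ar_0)^2\}$, this proves the theorem. ∎

**The global estimates.** Corollaries 1.4 and 1.5 of [3] follow as well. On a complete flow, fix a small $r_0$ as in the proof of Theorem A. If $\nu\ge-K$ initially, letting $A\to\infty$ gives Theorem B on all of $M$ with right side $0$. With no initial bound, each initial ball still admits some finite $K$, and $P\le\frac1{2t}+\frac{40}{r\rho}$ independently of $K$. Letting $A\to\infty$ in (5) then gives
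$$R\ge(-\nu)\big(\ln(-2t\nu)-3\big)\qquad\text{wherever }t>0\text{ and }\nu<0.$$
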